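\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{On the optimal rates of approachability of arbitrary sets\\ in games with signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast closed sets, convex or not, can be approached in finite repeated games with partial monitoring. A set is approachable if and only if Player~1 can keep every compatible average payoff inside it when the laws of the signals are announced to him before each stage. Every such set is approached at the rate $n^{-1/2}$ if each action of Player~1 reveals as much as all of them together, and at the rate $n^{-1/3}$ otherwise. There is no logarithmic factor, and the constant does not depend on the set. These rates were known for polytopes.

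We also prove that, for every signalling structure with at least two actions per player, the exponent we obtain cannot be improved. The method applies as well to weak approachability and to the purely informative game of Perchet and Quincampoix.
\end{abstract}

{\bf \large Introduction} $\;$
With full monitoring, the approachability theory of Blackwell~\cite{Bla} has a single worst-case speed. A closed set is approachable exactly when it contains a $B$-set (Spinat~\cite{Spi}), and $B$-sets are approached at the rate $n^{-1/2}$.

Less is known when Player~1 only receives signals. Perchet~\cite{Per} characterized the approachable convex sets. Mannor, Perchet and Stoltz~\cite{MPS} obtained the rate $n^{-1/5}$ for polytopes, and treated general convex sets by approximation. Kwon and Perchet~\cite{KP} proved that polytopes are approached at the rate $n^{-1/3}$, and at the rate $n^{-1/2}$ when signals do not depend on Player~1's action.

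Arbitrary closed sets were studied by Perchet and Quincampoix~\cite{PQ}. They lift the game to a space of measures and characterize approachability there by means of Kantorovich potentials. This gives no rate in general. Their one quantitative result needs the laws of the signals to be observed, and it transfers to payoffs in a special class of games, which they call convex. We give a simpler characterization, and we show that it yields the optimal rate for all closed sets in all finite games.

\subsection*{Games with partial monitoring}

The game $\Gamma$ is given by finite sets $I$, $J$ and $S$, payoffs $\rho:I\times J\to\R^k$ and a \emph{signalling structure} $s:I\times J\to\Delta(S)$. Both maps are extended bilinearly. The norm $\|\cdot\|$ is Euclidean, and $\|\rho\|=\max_{i,j}\|\rho(i,j)\|$.

At stage $n$ the players simultaneously choose $i_n\in I$ and $j_n\in J$. The payoff is $\rho_n=\rho(i_n,j_n)$, and a signal $s_n$ is drawn according to $s(i_n,j_n)$. Player~1 sees only $(i_n,s_n)$, whereas Player~2 sees everything. Their behavior strategies are denoted by $\sigma$ and $\tau$.

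The \emph{flag} of $y\in\Delta(J)$ is $\bs(y)=(s(i,y))_{i\in I}$, and $\cS=\bs(\Delta(J))$ is the set of flags. The payoffs compatible with $x\in\Delta(I)$ and $\mu\in\cS$ form the polytope
\[P(x,\mu)=\{\rho(x,y);\ y\in\Delta(J),\ \bs(y)=\mu\}.\]
We call an action $i$ \emph{revealing} if $s(i,y)$ determines $\bs(y)$, and we put
\[\alpha=\begin{cases}1/2&\text{if every action of Player~1 is revealing,}\\ 1/3&\text{otherwise.}\end{cases}\]
For instance, $\alpha=1/2$ when $s(i,j)$ does not depend on $i$.

\subsection*{Approachability}

Let $\overline\rho_n=\frac1n\sum_{m\le n}\rho_m$. A nonempty closed set $E\subset\R^k$ is \emph{approachable} if, for every $\varepsilon>0$, there are $N$ and $\sigma$ such that
\[\E_{\sigma,\tau}\big[d(\overline\rho_n,E)\big]\le\varepsilon\qquad\text{for all }\tau\text{ and all }n\ge N.\]
It is \emph{weakly approachable} if the same holds with $\sigma$ allowed to depend on $n$; see Vieille~\cite{Vie} and, for partial monitoring, Perchet and Quincampoix~\cite{PQ2}. By~\cite{Per}, a convex set $E$ is approachable if and only if
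\begin{equation}\label{convex}
\forall\mu\in\cS,\ \exists x\in\Delta(I),\quad P(x,\mu)\subset E.
\end{equation}

\subsection*{Responses}

We iterate condition~\eqref{convex}. Imagine that Player~2 announces a flag at each stage, and that Player~1 then answers with a mixed action.

\begin{definition}
A \emph{response} $r$ is a sequence of maps $r_n:\cS^n\to\Delta(I)$. It is \emph{safe for $E$ at stage $n$} if, for all $\mu_1,\dots,\mu_n\in\cS$, the Minkowski average
\[K_n^r(\mu_1,\dots,\mu_n)=\frac1n\sum_{m=1}^nP\big(r_m(\mu_1,\dots,\mu_m),\mu_m\big)\]
is contained in $E$.
\end{definition}

No regularity is required of $r$. Condition~\eqref{convex} says that some response is safe at stage~1. When $E$ is convex, repeating that answer is safe at every stage.

\subsection*{Organization and main results}

Section~\ref{sec:prelim} collects the tools. Our main result, Theorem~\ref{main}, is stated in Section~\ref{sec:equiv}: a closed set is approachable if and only if some response is safe at every stage, and it is then approached at the rate $n^{-\alpha}$. The strategy is built in Section~\ref{sec:track}. In Section~\ref{sec:lower}, Theorem~\ref{lower} shows that $n^{-\alpha}$ is the exact worst-case rate of each signalling structure. The earlier lower bounds of order $n^{-1/3}$ that we know of come from regret minimization, for suitable pairs of payoffs and signals~\cite{CLS,BFPRS}. Section~\ref{sec:pure} returns to the abstract game of~\cite{PQ}. Theorem~\ref{pure} extends their characterization of convex sets to all closed sets, and gives the rate $n^{-1/2}$ for payoffs with no convexity assumption on the game.

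Several ideas are borrowed. Following a virtual play, chosen by a saddle point, is the response-based method of Bernstein and Shimkin~\cite{BS}, who used it for convex sets with full monitoring. Selecting directions with an online learning algorithm goes back to Abernethy, Bartlett and Hazan~\cite{ABH}. Optimizing jointly over an action and an estimator is in the spirit of Lattimore and Szepesv\'ari~\cite{LS} and Lattimore~\cite{Lat}. The link between $B$-sets and games in which one player moves first was made, with full monitoring, in~\cite{AQS}.

\section{Some preliminaries on support functions and on signals}\label{sec:prelim}

Let $U$ be the closed unit ball of $\R^k$. The support function of a nonempty compact convex set $K$ is $h_K(u)=\max_{z\in K}\langle u,z\rangle$. It is linear with respect to Minkowski averages, and it is $M$-Lipschitz if $K\subset MU$. Moreover
\begin{equation}\label{dist}
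d(z,K)=\max_{u\in U}\big(\langle u,z\rangle-h_K(u)\big).
\end{equation}
We write $h(x,\mu)$ for the function $h_{P(x,\mu)}$ on $U$.

By~\eqref{dist}, we shall have to bound the maximum over $U$ of a sum of Lipschitz functions. Exponential weights on a grid would cost a logarithm. The next lemma avoids this loss by chaining, as in~\cite{CL}, with a multiscale entropy of the kind used in~\cite{CoL}. Its proof is in Appendix~\ref{app:chain}.

\begin{lemma}\label{chain}
One can associate with every $\eta>0$ and every continuous $f:U\to\R$ a probability measure $q(\eta,f)$ on $U$ with the following property. Let $\eta_1\ge\eta_2\ge\dots>0$, let $f_1,f_2,\dots$ be Lipschitz functions on $U$, and put $q_m=q(\eta_m,f_1+\dots+f_{m-1})$. Then, for every $n$,
\[\max_U\sum_{m=1}^nf_m\le\frac{5k}{\eta_n}+\sum_{m=1}^n\Big(\int f_m\dd q_m+\frac92\,\eta_m\Lip(f_m)^2\Big).\]
\end{lemma}

\subsection*{Observable upper bounds on payoffs}

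Let $V_i\subset\R^J$ be the span of the vectors $(s(i,j)[\omega])_{j\in J}$, $\omega\in S$, and let $V=\sum_iV_i$. These spaces contain the constant vectors. Their orthogonal complements are the kernels of $s(i,\cdot)$ and of $\bs$, so $i$ is revealing if and only if $V_i=V$.

Player~1 can estimate $\langle w,y\rangle$ without bias when $w\in V$. Payoff vectors need not lie in $V$, so we replace them by upper bounds that do. It is essential that these bounds be Lipschitz in the payoff vector. As in~\cite{MPS,PQ,KP}, we use the polyhedral structure of the fibers of $\bs$. The space $\R^J$ is equipped with the supremum norm.

\begin{lemma}\label{major}
There is a constant $\kappa$, depending only on $s$, with the following property. For every $y\in\Delta(J)$ there is a $\kappa$-Lipschitz map $w:\R^J\to V$ such that $w(0)=0$ and, for all $c\in\R^J$,
\[w(c)\ge c\quad\text{and}\quad\langle w(c),y\rangle\le H(c,y):=\max\{\langle c,y'\rangle;\ y'\in\Delta(J),\ \bs(y')=\bs(y)\}.\]
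\end{lemma}
\textbf{Proof:} Let $A$ be a matrix whose rows form a basis of $V$. Since $V$ contains the constants, linear programming duality gives
\[H(c,y)=\max\{\langle c,y'\rangle;\ y'\ge0,\ Ay'=Ay\}=\min\{\langle w,y\rangle;\ w\in V,\ w\ge c\}.\]
Call $B\subset J$ a basis if the submatrix $A_B$ of the corresponding columns is square and invertible. In that case exactly one element $w_B(c)$ of $V$ agrees with $c$ on $B$, and $w_B$ is linear. Let $\kappa$ be the largest operator norm of these finitely many maps.

Assume first that $y$ is generic, meaning that no vector $A_B^{-1}Ay$ has a zero coordinate. Call $B$ feasible if $A_B^{-1}Ay>0$. The maximum above is attained at a vertex, whose support is a feasible basis $B$ by genericity. By complementary slackness every minimizer agrees with $c$ on $B$. Hence the minimizer is unique; we call it $w(c)$. Conversely, if $B$ is feasible and $w_B(c)\ge c$, then complementary slackness gives $w(c)=w_B(c)$. So the closed convex cones $\{c;\ w_B(c)\ge c\}$, with $B$ feasible, cover $\R^J$, and $w=w_B$ on each of them. Cutting any segment along these cones shows that $w$ is $\kappa$-Lipschitz.

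Non-generic points lie in finitely many hyperplanes through the origin, so any $y\in\Delta(J)$ is a limit of generic points $y^p\in\Delta(J)$. By the Arzel\`a--Ascoli theorem, a subsequence of the associated maps converges pointwise to a $\kappa$-Lipschitz map $w$ into $V$, with $w(0)=0$ and $w(c)\ge c$. Along this subsequence $\langle w(c),y\rangle=\lim H(c,y^p)\le H(c,y)$, because every cluster point of maximizers has flag $\bs(y)$. $\hfill\Box$

\medskip

Assume that $\|\rho\|\le1$. Let $\cG$ be the set of pairs $(x,g)$, where $x\in\Delta(I)$ and $g:U\to V$ is $\kappa$-Lipschitz, such that $g(0)=0$ and
\begin{equation}\label{G}
g(u)_j\ge\langle u,\rho(x,j)\rangle\qquad\text{for all }u\in U,\ j\in J.
\end{equation}
This set is convex, and compact for uniform convergence.

\begin{lemma}\label{saddle}
For every probability measure $q$ on $U$, there are $(x,g)\in\cG$ and $\mu\in\cS$ such that
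\[\int\langle g(u),y\rangle\dd q(u)\le\int h(x',\mu)\dd q\qquad\text{for all }y\in\Delta(J),\ x'\in\Delta(I).\]
\end{lemma}
\textbf{Proof:} Given $x'\in\Delta(I)$ and $y^*\in\Delta(J)$, let $w$ be the map that Lemma~\ref{major} associates with $y^*$, and put $g'(u)=w\big((\langle u,\rho(x',j)\rangle)_{j\in J}\big)$. Then $(x',g')\in\cG$, so $\cG$ is nonempty, and
\[\langle g'(u),y^*\rangle\le h(x',\bs(y^*))(u)\qquad\text{for all }u\in U.\]
The function $F(x,g;y)=\int\langle g(u),y\rangle\dd q(u)$ is continuous and biaffine on $\cG\times\Delta(J)$. By the minimax theorem it has a saddle point $(x,g;y^*)$, with $(x,g)$ minimizing. Put $\mu=\bs(y^*)$. For all $y$ and $x'$, with $g'$ as above,
\[F(x,g;y)\le F(x,g;y^*)\le F(x',g';y^*)\le\int h(x',\mu)\dd q.\tag*{$\Box$}\]

\section{Equivalence between approachability and safe responses}\label{sec:equiv}

\begin{theorem}\label{main}
There is a constant $C$, depending only on the signalling structure, such that for all payoffs $\rho$ and all nonempty closed sets $E\subset\R^k$ the following are equivalent:
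\begin{enumerate}
\item[i)] $E$ is approachable;
\item[ii)] some response is safe for $E$ at every stage;
\item[iii)] Player~1 has a strategy $\sigma$ such that, for all $\tau$, $n\ge1$ and $t\ge0$,
\begin{equation}\label{rate}
\PP_{\sigma,\tau}\Big(d(\overline\rho_n,E)>C\|\rho\|(1+t)\,n^{-\alpha}\Big)\le e^{-t^2}.
\end{equation}
\end{enumerate}
Similarly, $E$ is weakly approachable if and only if, for each $n$, some response is safe for $E$ at stage $n$. In that case~\eqref{rate} holds with $\sigma$ depending on $n$.
\end{theorem}

Integrating~\eqref{rate} gives
\begin{equation}\label{mean}
\E_{\sigma,\tau}\big[d(\overline\rho_n,E)\big]\le2C\|\rho\|\,n^{-\alpha}.
\end{equation}
Taking $t=2\sqrt{\log n}$ in iii) also gives almost sure convergence, uniformly in $\tau$.

The theorem follows from two propositions. The first one gives the necessary part and is proved in Appendix~\ref{app:nec}.

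\begin{proposition}\label{nec}
Let $\mathcal N$ be a set of positive integers. Assume that there are strategies $\sigma_p$ and integers $L_p\to\infty$ such that, for each $n\in\mathcal N$,
\[\lim_{p\to\infty}\ \sup_\tau\ \E_{\sigma_p,\tau}\big[d(\overline\rho_{nL_p},E)\big]=0.\]
Then some response is safe for $E$ at every stage $n\in\mathcal N$.
\end{proposition}

The second one does not involve the target set. It says that Player~1, who never sees a flag, can imitate any response.

\begin{proposition}\label{track}
There is a constant $C$, depending only on $s$, with the following property. For every response $r$ there are a strategy $\sigma$ and flags $\mu_1,\mu_2,\dots$, which are functions of Player~1's observations, such that for all $\tau$, $n\ge1$ and $t\ge0$,
\[\PP_{\sigma,\tau}\Big(d\big(\overline\rho_n,K_n^r(\mu_1,\dots,\mu_n)\big)>C\|\rho\|(1+t)\,n^{-\alpha}\Big)\le e^{-t^2}.\]
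\end{proposition}

\textbf{Proof of Theorem~\ref{main}.} Assume i). Let $\sigma_p$ and $N_p$ correspond to $\varepsilon=1/p$, and put $L_p=\max(p,N_p)$. Proposition~\ref{nec}, with $\mathcal N$ the set of all positive integers, gives ii). Proposition~\ref{track} shows that ii) implies iii), and~\eqref{mean} shows that iii) implies i). For weak approachability, argue in the same way with $\mathcal N=\{n\}$, taking for $\sigma_p$ a strategy designed for the horizon $nL_p$. $\hfill\Box$

\section{Imitation of a response}\label{sec:track}

\textbf{Proof of Proposition~\ref{track}.} All the payoffs and all the sets $P(x,\mu)$ lie in the span of the $\rho(i,j)$, so we may assume that $k\le|I||J|$. By homogeneity we may assume that $\|\rho\|=1$. Below, $C$ denotes constants that depend only on $s$. Put
\[\eta_n=n^{\alpha-1},\qquad v_n=n^{1-2\alpha},\qquad\gamma_n=\begin{cases}0&\text{if }\alpha=1/2,\\ n^{-1/3}&\text{if }\alpha=1/3.\end{cases}\]

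\medskip
\underline{Step 1: the strategy.} Fix a linear map $w\mapsto\ell_w$ from $V$ to $\R^{I\times S}$ such that, for all $j\in J$,
\begin{align*}
\sum_{\omega\in S}\ell_w(i,\omega)\,s(i,j)[\omega]&=w_j\quad\text{for every }i\in I,&&\text{if }\alpha=1/2,\\
\sum_{i\in I}\sum_{\omega\in S}\ell_w(i,\omega)\,s(i,j)[\omega]&=w_j,&&\text{if }\alpha=1/3.
\end{align*}
It exists because $V=V_i$ for all $i$ in the first case, and $V=\sum_iV_i$ in the second.

At stage $n$, Player~1 has already computed functions $f_1,\dots,f_{n-1}$ on $U$. He proceeds as follows.
\begin{itemize}
\item[1)] He applies Lemma~\ref{saddle} to $q_n=q(\eta_n,f_1+\dots+f_{n-1})$. This gives $(x_n,g_n)\in\cG$ and a virtual flag $\mu_n$. He puts $x_n^*=r_n(\mu_1,\dots,\mu_n)$.
\item[2)] He draws $i_n$ according to $p_n=(1-\gamma_n)x_n+\gamma_n\mathbf 1/|I|$, and observes $s_n$.
\item[3)] He sets $f_n=\widehat g_n-h(x_n^*,\mu_n)$, where
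\[\widehat g_n(u)=\begin{cases}\ell_{g_n(u)}(i_n,s_n)&\text{if }\alpha=1/2,\\ \ell_{g_n(u)}(i_n,s_n)/p_n(i_n)&\text{if }\alpha=1/3.\end{cases}\]
\end{itemize}

\underline{Step 2: one-stage estimates.} Fix $\tau$. Let $\E_n$ be the conditional expectation given the whole history before stage $n$, and let $y_n$ be the mixed action of Player~2 at stage $n$. By the choice of $\ell$,
\begin{equation}\label{unbiased}
\E_n\big[\widehat g_n(u)\big]=\langle g_n(u),y_n\rangle.
\end{equation}
Put $\Lambda_n=1+\Lip(\widehat g_n)$. If $\alpha=1/2$, then $\Lambda_n\le C$ and $v_n=1$. If $\alpha=1/3$, then $\Lambda_n\le C/p_n(i_n)$ and $1/p_n(i)\le|I|v_n$ for all $i$, so that $\E_n[\Lambda_n^2]\le C\sum_i1/p_n(i)\le Cv_n$. In both cases
\begin{equation}\label{moments}
\Lambda_n\le Cv_n,\qquad\E_n[\Lambda_n^2]\le Cv_n.
\end{equation}

For the analysis only, define
\[f_n'(u)=\langle u,\rho_n\rangle-\widehat g_n(u),\qquad q_n'=q(\eta_n,f_1'+\dots+f_{n-1}').\]
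The functions $f_n$ and $f_n'$ are $\Lambda_n$-Lipschitz and vanish at $0$, so they are bounded by $\Lambda_n$. The measures $q_n$ and $q_n'$ are determined by the history before stage $n$. We claim that
\begin{equation}\label{drift}
\E_n\Big[\int f_n\dd q_n\Big]\le0,\qquad\E_n\Big[\int f_n'\dd q_n'\Big]\le2\gamma_n.
\end{equation}
The first inequality follows from~\eqref{unbiased} and Lemma~\ref{saddle}, with $y=y_n$ and $x'=x_n^*$. The second follows from~\eqref{unbiased} and~\eqref{G}, since $\|\rho(p_n,y_n)-\rho(x_n,y_n)\|\le2\gamma_n$.

\medskip
\underline{Step 3: conclusion.} Write $K_n=K_n^r(\mu_1,\dots,\mu_n)$. The estimates $\widehat g_m$ cancel in the sum $f_m+f_m'=\langle\cdot,\rho_m\rangle-h(x_m^*,\mu_m)$. We use~\eqref{dist} and apply Lemma~\ref{chain} to each of the two sequences:
\[n\,d(\overline\rho_n,K_n)=\max_U\sum_{m=1}^n(f_m+f_m')\le\frac{10k}{\eta_n}+\sum_{m=1}^nY_m,\]
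where
\[Y_m=\int f_m\dd q_m+\int f_m'\dd q_m'+9\eta_m\Lambda_m^2.\]
Since $\eta_mv_m=m^{-\alpha}\le1$, \eqref{moments} gives $|Y_m|\le C\Lambda_m$. With~\eqref{drift} we get, for $m\le n$,
\[\E_m[Y_m]\le Cm^{-\alpha},\qquad|Y_m|\le Cv_n,\qquad\E_m[Y_m^2]\le Cv_n.\]

We use Freedman's inequality~\cite{Fre} in the following form. If martingale differences are bounded in absolute value by $b$, and the sum of their conditional variances is at most $\Sigma^2$, then their sum exceeds $2(t\Sigma+t^2b)$ with probability at most $e^{-t^2}$. We apply it to $Y_m-\E_m[Y_m]$, with $b=Cn^{1-2\alpha}$ and $\Sigma=Cn^{1-\alpha}$. With probability at least $1-e^{-t^2}$,
\[d(\overline\rho_n,K_n)\le C\big(n^{-\alpha}+t\,n^{-\alpha}+t^2n^{-2\alpha}\big).\]
If $tn^{-\alpha}\le1$, the last term is at most the second one. Otherwise we simply have $d(\overline\rho_n,K_n)\le2\le2tn^{-\alpha}$. $\hfill\Box$

\section{Optimality for every signalling structure}\label{sec:lower}

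A single non-revealing action is enough to slow down the convergence, whatever the other actions reveal, and even if the horizon is known in advance.

\begin{theorem}\label{lower}
Assume that $|I|\ge2$ and $|J|\ge2$, and let $s$ be any signalling structure. There are payoffs $\rho$, an approachable set $E$ and a constant $c>0$ such that, for all large $n$,
\[\inf_\sigma\ \sup_\tau\ \E_{\sigma,\tau}\big[d(\overline\rho_n,E)\big]\ge c\,n^{-\alpha}.\]
The set $E$ is a point if $\alpha=1/2$, and a union of two polytopes of $\R^4$ if $\alpha=1/3$.
\end{theorem}
\textbf{Proof:} Assume first that $\alpha=1/2$. Take $\rho(i,j)=e(i)e'(j)$, where $e$ and $e'$ map $I$ and $J$ onto $\{-1,1\}$. The set $\{0\}$ is approached by playing a mixed action under which $e$ has mean zero. If Player~2 repeats a mixed action under which $e'$ has mean zero, the $\rho_n$ are independent uniform signs. Comparing the second and fourth moments of their sum gives $\E|\overline\rho_n|\ge(3n)^{-1/2}$.

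From now on, $a\in I$ is a non-revealing action.

\medskip
\underline{Step 1: the game.} Choose $\varphi\in V\setminus V_a$. Since $V_a$ contains the constants, we may normalize it so that $\min_j\varphi_j=0$ and $\max_j\varphi_j=1$. Choose also
\begin{itemize}
\item[--] $v\in V_a^\perp$ with $\langle\varphi,v\rangle=1$, so that $\sum_jv_j=0$ and $s(a,v)=0$;
\item[--] $y^\circ\in\Delta(J)$ with full support and $\langle\varphi,y^\circ\rangle=1/4$;
\item[--] $j^*\in J$ with $\varphi_{j^*}=1$.
\end{itemize}
Points of $\R^4$ are written $z=(z_0,z_1,z_0',z_1')$. The payoffs are
\[\rho(i,j)=\big(1-\varphi_j,\ \varphi_j,\ \mathbf 1_{i\ne a}(1-\varphi_j),\ \mathbf 1_{i\ne a}\varphi_j\big).\]
Let $D$ be the cone defined by $0\le z_0'\le z_0$, $0\le z_1'\le z_1$ and
\begin{equation}\label{cone}
z_0'\le z_1',\qquad\min\{z_1/2,\ z_1-z_0\}\le z_1'\le z_1/2.
\end{equation}
The target is $E=D\cap\{z_0+z_1=1\}$.

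\medskip
\underline{Step 2: $E$ is approachable.} Since $\varphi\in V$, the flag $\mu=\bs(y)$ determines $\lambda=\langle\varphi,y\rangle$. So $P(x,\mu)$ is the single point $(1-\lambda,\lambda,\beta(1-\lambda),\beta\lambda)$, where $\beta=1-x(a)$ can take any value in $[0,1]$. We claim that, for every $z\in D$ and all $d_0,d_1\ge0$, there is $\beta\in[0,1]$ such that
\[z+(d_0,d_1,\beta d_0,\beta d_1)\in D.\]
Starting from $0\in D$, this defines a response that is safe at every stage, and Theorem~\ref{main} applies.

We may split the move at the point where it crosses $\{z_1=2z_0\}$, and average the two values of $\beta$. It is therefore enough to treat moves that stay on one side. The constraints $0\le z_0'\le z_0$ and $0\le z_1'\le z_1$ are preserved for every $\beta$.

On the side $z_1\ge2z_0$, condition~\eqref{cone} reduces to $z_1'=z_1/2$, because $z_0'\le z_0\le z_1/2$. There we take $\beta=1/2$.

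On the side $z_1\le2z_0$, it reads $\max\{z_0',z_1-z_0\}\le z_1'\le z_1/2$. If $d_1\le d_0$, we take $\beta=0$. If $d_1>d_0$, we take the largest $\beta\in[0,1]$ that preserves $z_1'\le z_1/2$. Then $z_0'\le z_1'$ is preserved. So is $z_1-z_0\le z_1'$: either $\beta=1$ and the right-hand side increases at least as much as the left-hand side, or the new point satisfies $z_1'=z_1/2\ge z_1-z_0$.

\medskip
\underline{Step 3: Player~1 must almost always play $a$ against $y^\circ$.} The constraints in~\eqref{cone} are given by $2$-Lipschitz functions. Hence, for all $z\in\R^4$,
\begin{equation}\label{viol}
z_0'-z_1'\le2d(z,E),\qquad\text{and}\qquad|z_1'-z_1/2|\le2d(z,E)\ \text{ if }z_1\ge2z_0.
\end{equation}
Fix $\sigma$ and a large $n$. Write $z=\overline\rho_n$ and $\varepsilon=\sup_\tau\E_{\sigma,\tau}[d(z,E)]$. Put $N=\lfloor n/3\rfloor\ge n/5$ and $\delta=n^{-1/3}$. As $n$ is large, $y^\circ+\delta v\ge y^\circ/2$. Consider three strategies of Player~2:
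\begin{itemize}
\item[--] $\tau_0$ plays $y^\circ$ at every stage;
\item[--] $\tau_1$ plays $y^\circ$ during the first $N$ stages, and $j^*$ afterwards;
\item[--] $\tau_2$ plays $y^\circ+\delta v$ during the first $N$ stages, and $j^*$ afterwards.
\end{itemize}
We write $\PP^l$ and $\E^l$ for the law and the expectation under $(\sigma,\tau_l)$. Let
\[R=\tfrac1n\#\{m\le N;\ i_m\ne a\},\qquad T=\tfrac1n\#\{N<m\le n;\ i_m\ne a\}.\]
Under $\tau_0$ we have $\E^0[z_0'-z_1']=\frac12\E^0[R+T]$. So~\eqref{viol} gives $\E^1[R]=\E^0[R]\le4\varepsilon$.

The action $a$ does not distinguish $y^\circ$ from $y^\circ+\delta v$. For any other action, the Kullback--Leibler divergence between the two laws of the signal is at most
\[\KL(y^\circ,y^\circ+\delta v)\le C_0\delta^2,\qquad C_0=2\sum_jv_j^2/y_j^\circ.\]
By the chain rule, the divergence between the laws of Player~1's observations under $\tau_1$ and $\tau_2$ is at most $C_0\delta^2n\E^1[R]\le4C_0\delta^2n\varepsilon$. By Pinsker's inequality, every event $F$ determined by these observations satisfies
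\begin{equation}\label{pinsker}
\PP^1(F)-\PP^2(F)\le\sqrt{2C_0\delta^2n\varepsilon}.
\end{equation}

\underline{Step 4: Player~1 must distinguish $\tau_1$ from $\tau_2$.} Under both strategies we have surely $z_1\ge2/3$, hence $z_1\ge2z_0$, and also $T\le z_1'\le T+R$. For $l=1,2$, let $\zeta_l=\E^l[z_1]/2$. Then $\zeta_2-\zeta_1=\delta N/(2n)\ge\delta/10$. The $j_m$ are independent, so $\E^l|z_1/2-\zeta_l|\le n^{-1/2}$, and~\eqref{viol} gives
\[\E^l|z_1'-\zeta_l|\le2\varepsilon+n^{-1/2}.\]
Consider the event $F=\{R+|T-\zeta_1|\le\delta/20\}$, which depends only on Player~1's actions. Since $R+|T-\zeta_1|\le2R+|z_1'-\zeta_1|$, Markov's inequality yields
\[1-\PP^1(F)\le20(10\varepsilon+n^{-1/2})/\delta.\]
On $F$ we have $z_1'\le\zeta_1+\delta/20\le\zeta_2-\delta/20$, so
\[\PP^2(F)\le20(2\varepsilon+n^{-1/2})/\delta.\]
Adding these two inequalities to~\eqref{pinsker}, we obtain
\[1\le240\,n^{1/3}\varepsilon+40\,n^{-1/6}+\sqrt{2C_0\,n^{1/3}\varepsilon}.\]
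For large $n$, this bounds $n^{1/3}\varepsilon$ from below by a positive constant that does not depend on $\sigma$. $\hfill\Box$

\section{Approachability in the purely informative game}\label{sec:pure}

We recall the game $\widetilde\Gamma$ of~\cite{PQ}. Let $X$ and $\cX$ be compact subsets of Euclidean spaces. At stage $n$ the players choose $\bx_n\in\Delta(X)$ and $\bxi_n\in\Delta(\cX)$. These choices are observed, and the outcome is $\theta_n=\bx_n\otimes\bxi_n$. Strategies are deterministic. Approachability of a nonempty closed set $\widetilde E\subset\Delta(X\times\cX)$ is defined as before, with the average $\overline\theta_n$ and the Wasserstein distance $W_2$, which metrizes weak convergence.

Payoffs are described by a map $P$ on $X\times\cX$, continuous for the Hausdorff distance, whose values are nonempty compact convex subsets of $MU$, for some $M>0$. The payoffs compatible with $\theta$ form the Aumann integral $\rho(\theta)=\int P\dd\theta$. This is the compact convex set with support function $h(\theta)=\int h_{P(x,\xi)}\dd\theta(x,\xi)$.

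\begin{theorem}\label{pure}
A nonempty closed set $\widetilde E$ is approachable in $\widetilde\Gamma$ if and only if there are maps $r_n:\Delta(\cX)^n\to\Delta(X)$ such that
\begin{equation}\label{purecond}
\frac1n\sum_{m=1}^nr_m(\bxi_1,\dots,\bxi_m)\otimes\bxi_m\in\widetilde E\qquad\text{for all }n\text{ and all }\bxi_1,\dots,\bxi_n.
\end{equation}
In that case, for every $P$, Player~1 has a strategy such that, for all $\tau$ and $n$, some $\theta_n^*\in\widetilde E$ satisfies
\begin{equation}\label{purerate}
\max_{z\in\rho(\overline\theta_n)}d\big(z,\rho(\theta_n^*)\big)\le27M\sqrt{k/n}.
\end{equation}
\end{theorem}

For convex $\widetilde E$, condition~\eqref{purecond} reduces to its case $n=1$, which is the condition in~\cite[Theorem~3]{PQ}. If $\widetilde E=\{\theta;\ \rho(\theta)\subset E\}$, then~\eqref{purerate} puts every compatible average payoff within $27M\sqrt{k/n}$ of $E$. The rate in~\cite[Theorem~4]{PQ} gives a conclusion of this kind only for convex games.

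\medskip
\textbf{Proof:} Assume that $\widetilde E$ is approachable. Let $\sigma_p$ and $N_p$ correspond to $\varepsilon=1/p$, and cut time into blocks of length $N_p$. Let Player~2 play $\bxi_m$ throughout the $m$-th block. The average $\bx_m^p$ of the moves of $\sigma_p$ on that block depends only on $\bxi_1,\dots,\bxi_m$, and $\overline\theta_{nN_p}=\frac1n\sum_{m\le n}\bx_m^p\otimes\bxi_m$. Define $r_m(\bxi_1,\dots,\bxi_m)$ as the limit of $\bx_m^p$ along a fixed free ultrafilter on the integers $p$. Since $\widetilde E$ is closed, \eqref{purecond} holds.

Assume now~\eqref{purecond}, and put $\eta_n=\sqrt{k/n}/(3M)$. At stage $n$, let $q_n=q(\eta_n,f_1+\dots+f_{n-1})$. Let $(\bx_n,\bxi_n^*)$ be a saddle point of the continuous biaffine function $(\bx,\bxi)\mapsto\int h(\bx\otimes\bxi)\dd q_n$, with $\bx$ minimizing. Player~1 plays $\bx_n$, observes $\bxi_n$, and sets
\[\bx_n^*=r_n(\bxi_1^*,\dots,\bxi_n^*),\qquad f_n=h(\bx_n\otimes\bxi_n)-h(\bx_n^*\otimes\bxi_n^*).\]
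Then $\int f_n\dd q_n\le0$ and $\Lip(f_n)\le2M$. The measure $\theta_n^*=\frac1n\sum_{m\le n}\bx_m^*\otimes\bxi_m^*$ belongs to $\widetilde E$, and Lemma~\ref{chain} gives
\[n\max_U\big(h(\overline\theta_n)-h(\theta_n^*)\big)\le\frac{5k}{\eta_n}+18M^2\sum_{m=1}^n\eta_m\le27M\sqrt{kn}.\]
By~\eqref{dist}, this is~\eqref{purerate}.

It remains to see that $\widetilde E$ is approachable. Given $\varepsilon>0$, the set of pairs $(\theta,\theta')$ with $W_2(\theta,\theta')\ge\varepsilon$ is compact, and continuous functions separate measures. So there are $k'$, a continuous map $\psi:X\times\cX\to\R^{k'}$ and $\delta>0$ such that $\|\int\psi\dd(\theta-\theta')\|\ge\delta$ on this set. Applying~\eqref{purerate} to $P=\{\psi\}$ gives $W_2(\overline\theta_n,\theta_n^*)<\varepsilon$ for all large $n$, uniformly in $\tau$. $\hfill\Box$

\section*{Concluding remarks}

Theorems~\ref{main} and~\ref{lower} determine, up to constants, the worst case over payoffs and approachable sets for each signalling structure. They do not determine the best rate for one given set, which may be faster; Lattimore~\cite{Lat} shows that an intermediate exponent already occurs for Rustichini's regret. The set used in Section~\ref{sec:lower} for $\alpha=1/3$ is not convex, and we do not classify signalling structures by their worst \emph{convex} target.

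The strategy uses the target only through one evaluation of the response per stage. We make no claim about its computational cost, whereas the algorithms of~\cite{MPS,KP} for polytopes work in a fixed finite dimension.

\appendix

\section{Proof of Lemma~\ref{chain}}\label{app:chain}

Let $N_0=\{0\}$. For $l\ge1$, let $N_l\subset U$ be a $2^{-l}$-net of $U$ with at most $(3\cdot2^l)^k$ points. Consider the compact set of chains
\[\Omega=\Big\{(u_l)_{l\ge0}\in\prod_{l\ge0}N_l;\ \|u_l-u_{l-1}\|\le3\cdot2^{-l}\text{ for all }l\ge1\Big\}.\]
The map $u_\infty=\lim u_l$ is continuous from $\Omega$ to $U$. It is onto, as one sees by taking for $u_l$ a point of $N_l$ nearest to a given $u$. For $Q\in\Delta(\Omega)$, let $Q_l$ be the law of $(u_{l-1},u_l)$. With $\Ent$ denoting Shannon's entropy, put
\[\mathcal H(Q)=\sum_{l\ge1}2^{-l}\Ent(Q_l).\]
This function is continuous, and
\[0\le\mathcal H\le\sum_{l\ge1}2^{-l}\,2k\log(3\cdot2^l)=2k\log12\le5k.\]
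Define
\[\Psi_\eta(f)=\max_{Q\in\Delta(\Omega)}\Big\{\int f(u_\infty)\dd Q+\frac{\mathcal H(Q)}{\eta}\Big\}.\]
Fix a maximizer $Q$, and let $q(\eta,f)$ be the law of $u_\infty$ under $Q$. Clearly $\max_Uf\le\Psi_\eta(f)$ and $\Psi_\eta(0)\le5k/\eta$.

Let $Q'\in\Delta(\Omega)$ and $\delta_l=\|Q_l'-Q_l\|_1$. For $\lambda\in(0,1)$ and $Q^\lambda=(1-\lambda)Q+\lambda Q'$, Pinsker's inequality gives
\begin{align*}
\Ent(Q_l^\lambda)-(1-\lambda)\Ent(Q_l)-\lambda\Ent(Q_l')&=(1-\lambda)\KL(Q_l,Q_l^\lambda)+\lambda\KL(Q_l',Q_l^\lambda)\\
&\ge\lambda(1-\lambda)\delta_l^2/2.
\end{align*}
We write that $Q^\lambda$ does no better than $Q$, divide by $\lambda$ and let $\lambda\to0$:
\[\int f(u_\infty)\dd Q'+\frac{\mathcal H(Q')}{\eta}\le\Psi_\eta(f)-\frac1{2\eta}\sum_{l\ge1}2^{-l}\delta_l^2.\]
If $g$ is $L$-Lipschitz, the identity $g(u_\infty)=g(0)+\sum_{l\ge1}\big(g(u_l)-g(u_{l-1})\big)$ gives
\[\int g(u_\infty)\dd Q'\le\int g\dd q(\eta,f)+3L\sum_{l\ge1}2^{-l}\delta_l.\]
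We add these two inequalities, use $3L\delta_l-\delta_l^2/(2\eta)\le\frac92\eta L^2$, and maximize over $Q'$:
\[\Psi_\eta(f+g)\le\Psi_\eta(f)+\int g\dd q(\eta,f)+\frac92\,\eta L^2.\]
Finally $\Psi_{\eta'}\le\Psi_\eta+5k(1/\eta'-1/\eta)$ whenever $\eta'\le\eta$. By induction on $n$, the quantity $\Psi_{\eta_n}(f_1+\dots+f_n)$ is at most the right-hand side in the lemma. $\hfill\Box$

\section{Proof of Proposition~\ref{nec}}\label{app:nec}

Let Player~1 use $\sigma_p$, and cut time into blocks of length $L_p$. Let $\widehat x_m\in\Delta(I)$ be the empirical distribution of his actions on the $m$-th block. Given flags $\mu_1,\dots,\mu_n$, choose $y_m\in\Delta(J)$ with $\bs(y_m)=\mu_m$, and let Player~2 play $y_m$ independently at each stage of the $m$-th block.

On that block, given the past and the current action $i$, the law of the signal is the $i$-th component of $\mu_m$. Hence the law $\pi_p(\mu_1,\dots,\mu_n)$ of $(\widehat x_1,\dots,\widehat x_n)$ depends on the flags only, and not on the choice of the $y_m$. Its marginal on the first $n-1$ coordinates is $\pi_p(\mu_1,\dots,\mu_{n-1})$.

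Fix a free ultrafilter on the integers $p$. Let $\pi(\mu_1,\dots,\mu_n)$ be the weak limit of these laws along it, and let $Z(\mu_1,\dots,\mu_n)\subset\Delta(I)^n$ be its support. The property of the marginals passes to the limit. By compactness, $Z(\mu_1,\dots,\mu_n)$ therefore projects \emph{onto} $Z(\mu_1,\dots,\mu_{n-1})$. So we can define a response, by induction on $n$, such that
\[\big(r_1(\mu_1),\dots,r_n(\mu_1,\dots,\mu_n)\big)\in Z(\mu_1,\dots,\mu_n)\qquad\text{for all }\mu_1,\dots,\mu_n.\]

Let $n\in\mathcal N$, and fix the flags and the $y_m$ as above. The difference
\[\overline\rho_{nL_p}-\frac1n\sum_{m=1}^n\rho(\widehat x_m,y_m)\]
is the average of the $nL_p$ terms $\rho(i_l,j_l)-\rho(i_l,y_m)$, where $m$ is the block containing stage $l$. These terms are bounded martingale differences, so the difference tends to $0$ in $L^2$ as $p\to\infty$. The assumption then gives
\[\int d\Big(\frac1n\sum_{m=1}^n\rho(x_m,y_m),\,E\Big)\dd\pi(\mu_1,\dots,\mu_n)(x_1,\dots,x_n)=0.\]
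The integrand is continuous and nonnegative, so it vanishes on all of $Z(\mu_1,\dots,\mu_n)$. This support does not depend on the $y_m$, which were arbitrary in the fibers of the $\mu_m$. Since $E$ is closed, $K_n^r(\mu_1,\dots,\mu_n)\subset E$. $\hfill\Box$

\end{document}
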